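# Local and Two-Variable Separability of VASS Languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the separability of the reachability languages of vector addition systems with states (VASS) by subregular languages. We show that it is decidable whether two such languages have a locally testable separator, a locally threshold testable separator, or a separator definable in two-variable first-order logic. Czerwiński et al. posed these problems as open already for integer VASS, for VASS with one counter, and for coverability languages. The proofs give finite certificates for inseparability, which we extract from nonstandard runs. The main step for the local classes is to make an unbounded number of copies of a factor periodic at the same time, without losing reachability.

## 1. Introduction

A separator for two languages $K$ and $L$ is a language that contains $K$ and avoids $L$. It certifies that two systems share no behavior, and a simple separator also explains why. Czerwiński, Keskin, Lasota, Meyer, Muskalla, Narayan Kumar, and Saivasan [CKL+23] show that languages of well-structured transition systems (WSTS) have a regular separator as soon as they are disjoint. For VASS reachability languages disjointness does not suffice, but the existence of a regular separator is decidable [KM24].

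**Subregular Separability.** The article [CKL+23] ends by asking for separators from four smaller classes: first-order logic, its two-variable fragment $\mathrm{FO}^2$, the locally testable languages (LT), and the locally threshold testable languages (LTT). It asks this for integer VASS, one-counter VASS, coverability languages, and reachability languages. We settle the last three classes for reachability languages, which subsume the other models.

> Separability of VASS reachability languages by LT, by LTT, and by $\mathrm{FO}^2$ is decidable.

Each class is an increasing union of finite levels, and separability at a fixed level reduces to reachability. The task is therefore to certify, with a finite object, that all levels fail.

**Templates.** Failure at all levels is witnessed by runs of nonstandard length. From such a run we extract a *template*, a finite expression built from infixes of the run. A template still produces a run when its infixes are replaced by arbitrary words from certain regular languages. This frees us to choose the words according to the level. The extraction respects any finite coloring of the run, even one that no automaton can compute, and it needs no iterated decomposition. It yields the result for $\mathrm{FO}^2$.

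**Local Separators.** Two words can have the same factors in unrelated orders, so the local classes need more. A compactness argument splits the factors into two kinds. Those of the first kind lie in a regular language whose words can be inserted into both runs. The others lie around distinguished positions that have finitely many contexts, and we show that these contexts can be made ultimately periodic. This is hardest for LT, where a context may occur once in one word and unboundedly often in the other, each time with a different effect on the counters.

**Related Work.** For regular input languages, Place, van Rooijen, and Zeitoun give algorithms for $\mathrm{FO}^2$ [PRZ13] and for LT and LTT [PRZ14]. For context-free inputs, the latter two problems are undecidable [PRZ14]. For VASS, separability is known to be decidable for piecewise testable separators [CMRZZ17] and for bounded regular separators [CHZ18]. Zetzsche's generalization of the former result [Zet18] covers LTT when the factor length is fixed in advance. In our problems the length is unknown.

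Templates adapt the perfect objects of Mayr, Kosaraju, and Lambert [May81, Kos82, Lam92], and the run in Lemma 4.3 has the shape known from their work. Leroux and Schmitz showed that these objects describe limits of runs [LS15]. Lemma 5.3 is a form of Karp–Miller acceleration [KM69]. We use Colcombet's decidability theorem for cost monadic logic [Col13]. Limit words were used as witnesses of inseparability by Almeida [Alm99] and of unboundedness by Toruńczyk [Tor12].

**Outline.** Section 2 fixes the notions. Section 3 states the main result and a proof principle, and treats $\mathrm{FO}^2$. Sections 4 and 5 develop templates. Sections 6 and 7 treat LT and LTT.

## 2. Vector Addition Systems and Nonstandard Words

**VASS.** A VASS has $d$ counters, finitely many states including an initial and a final one, and finitely many transitions. A transition has a source, a target, a label in $\Sigma\cup\{\varepsilon\}$, and an effect in $\mathbb Z^d$. A *path* $w$ is a sequence of consecutive transitions, with label $\mathrm{lab}(w)$ and effect $\Delta(w)$. It is *silent* if its label is empty. Its *positions* are $0,\dots,|w|$. We write $w[a,b]$ for the infix between two positions and $c(a)=\Delta(w[0,a])$.

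A *run* is a path from the initial to the final state with $\Delta(w)=0$ and $c(a)\ge0$ for all $a$. The language of the VASS is the set of labels of its runs. These languages include the regular ones, are effectively closed under intersection and inverse morphisms, and have decidable emptiness [May81, Kos82].

**Separators.** Let $\theta\in\{1,\infty\}$. We write $u\approx_n v$ if every word of length at most $n$ has the same number of occurrences in $u$ and $v$, counted up to $\min(n,\theta)$. A language is LT (for $\theta=1$) or LTT (for $\theta=\infty$) if, for some $n$, membership of $u$ depends only on the $\approx_n$-class of ${\vdash}u{\dashv}$. Here $\vdash$ and $\dashv$ are end markers.

For $\mathrm{FO}^2$, taken with the order predicate, let $\equiv_0$ relate all words. For $k>0$, let $u\equiv_k v$ if $u$ and $v$ contain the same letters and the following holds for each such letter $a$.

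- If $u=u_0au_1$ and $v=v_0av_1$ are split at the first $a$, then $u_0\equiv_k v_0$ and $u_1\equiv_{k-1}v_1$.
- If they are split at the last $a$, then $u_0\equiv_{k-1}v_0$ and $u_1\equiv_k v_1$.

**Lemma 2.1** ([TW98]). *The $\equiv_k$ are increasingly fine congruences of finite index. A language is definable in $\mathrm{FO}^2$ iff it is a union of $\equiv_k$-classes for some $k$.*

**Nonstandard Words.** We work in an ultrapower of the standard universe by a non-principal ultrafilter on $\mathbb N$ [Gol98]. It contains infinite numbers, and words of infinite length, which we call *long*. From now on, words, paths, runs, and counter values may be nonstandard, and the ordinary ones are called *finite*. Regular languages and subspaces of $\mathbb Q^d$ are always standard, and apply to nonstandard objects through their extensions. "Finitely many" keeps its ordinary meaning.

We use the following principles.

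- *Transfer.* A first-order statement with standard parameters holds in the standard universe iff it holds in the ultrapower.
- A set defined by a first-order statement, possibly with nonstandard parameters, is *internal*. A non-empty internal set of positions has a least and a greatest element.
- *Overspill.* An internal property of all finite numbers holds for some infinite number. An internal property of all positions in a convex set without a last element holds on an interval that reaches beyond the set. The same is true on the left.

The *profinite word* of $w$ is the set of regular languages containing $w$. Profinite words form a compact space whose clopen sets correspond to the regular languages.

**S-Sentences.** An *S-sentence* is a sentence of monadic second-order logic on words that may use atoms $|X|>N$ under an even number of negations. Setting $N=n$ gives a regular language $L_n(\varphi)$, which decreases with $n$. A word *satisfies* $\varphi$ if it lies in $L_n(\varphi)$ for all finite $n$. By monotonicity and overspill, this amounts to reading $|X|>N$ as "$X$ is infinite", with quantifiers ranging over internal sets.

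S-sentences are the negations of sentences of cost monadic logic. The decidability of domination for that logic takes the following form.

**Lemma 2.2** ([Col13]). *Given S-sentences $\psi$ and $\varphi$, it is decidable whether for every $n$ there is $n'$ with $L_{n'}(\psi)\subseteq L_n(\varphi)$.*

By transfer, the condition says that every word satisfying $\psi$ satisfies $\varphi$. So entailment and satisfiability are decidable.

We write $x\preceq_e y$ if $y$ satisfies all S-sentences of quantifier rank at most $e$ that $x$ satisfies. The induced equivalence has finitely many classes, the *$e$-theories*.

**Lemma 2.3.** *If $x\preceq_e y$ and $x'\preceq_e y'$, then $xx'\preceq_e yy'$.*

*Proof.* The preorder is characterized by the usual $e$-round Ehrenfeucht–Fraïssé game on internal sets, with one more winning condition: if a set chosen in the first word is infinite, so is its partner. Strategies compose, because a set is infinite iff one of its two parts is. ∎

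## 3. Subregular Separability

**Theorem 3.1.** *Given two VASS languages, it is decidable whether they are separable by LT, whether they are separable by LTT, and whether they are separable by $\mathrm{FO}^2$.*

### 3.1. Proof Principle

The common basis of the three results is the following theorem, which we prove in Section 5.

**Theorem 3.2.** *Given a VASS and an S-sentence $\varphi$ over its transitions, it is decidable whether $L_n(\varphi)$ contains a finite run for every $n$.*

### 3.2. Two-Variable Separators

*Proof of Theorem 3.1 for $\mathrm{FO}^2$.* For $B\subseteq\Sigma$, we define a set $S_n^B$ of pairs of words with alphabet exactly $B$. Let $S_n^\emptyset=\{(\varepsilon,\varepsilon)\}$. For $B\ne\emptyset$, define the left and right *rounds*
$$\mathit{Lt}=\bigcup_{a\in B}S_n^{B\setminus\{a\}}\cdot(a,a),\qquad \mathit{Rt}=\bigcup_{a\in B}(a,a)\cdot S_n^{B\setminus\{a\}},$$
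and let
$$S_n^B\;=\;\mathit{Lt}^{+}\cdot\bigcup_{B'\subsetneq B}S_n^{B'}\quad\cup\quad \mathit{Lt}^{>n}\cdot(B^*\times B^*)\cdot \mathit{Rt}^{>n}.$$

We first show that the pairs in $S_n^B$ are $\equiv_n$-equivalent. Suppose $x$ and $y$ are each products of $n$ words with alphabet $B$. Then $xzy\equiv_n xz'y$ for all $z,z'\in B^*$. This follows by induction on $n$, because first occurrences lie in the first factor of $x$ and last occurrences in the last factor of $y$. As $\equiv_n$ is a congruence, the claim follows by induction on $B$.

Conversely, let $u\equiv_k v$ have alphabet $B$, with $k>(2n+2)|B|$. We show $(u,v)\in S_n^B$ by induction on $B$, the empty case being clear. Let $u_0a$ be the shortest prefix of $u$ with alphabet $B$. Splitting both words at the first $a$ removes a left round, by the induction hypothesis, and leaves an $\equiv_{k-1}$-equivalent pair. Right rounds are removed symmetrically. If $u$ has $2n+2$ disjoint factors with alphabet $B$, we remove $n+1$ rounds on each side. Otherwise, fewer than $2n+2$ left rounds leave a pair over a smaller alphabet.

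By Lemma 2.1, $K$ and $L$ are thus inseparable iff $K\times L$ meets $\bigcup_B S_n^B$ for every $n$. We write the derivation of a pair as a word over $\Sigma\times\{1,2\}$ with brackets, indexed by $B$, around its parts. The nesting depth is bounded, so the derivations form a regular language if we ignore the bound $n$. Those whose projections lie in $K$ and $L$ form a VASS language. An S-sentence expresses that every part from $B^*\times B^*$ has more than $N$ rounds on either side. Theorem 3.2 applies. ∎

## 4. A Finite Model for Long Runs

We need a description of runs that tolerates changes to its parts.

**Variants.** Let $U$ be a subspace. A path $w$ is *$U$-bounded* if its prefix effects have finite distance from $U$. They then lie in finitely many cosets of $U$. A path $w'$ is a *$(U,m)$-variant* of $w$ if

- it has the same source and target as $w$,
- $\Delta(w')-\Delta(w)\in m(U\cap\mathbb Z^d)$, and
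- each of its prefix effects is congruent modulo $U$ to a prefix effect of $w$.

The variants of a $U$-bounded path form a regular language, even if the path is long. On a counter where $U$ vanishes, a variant has the same effect as $w$ and visits no new values.

**Petals.** A *petal* is an expression $x_0f_1^*x_1\cdots f_r^*x_r$ with finitely many paths $x_s$ and cycles $f_s$. Each of these comes with a subspace for which it is bounded, its *tolerance*. An *unfolding* replaces the stars by finite exponents. The *base* is $x_0\cdots x_r$.

Let $c$ be a vector and let $J\subseteq I$ be sets of counters. The petal *pumps from $(c,J)$ to $I$* if there are sets $J=I_0\subseteq\dots\subseteq I_r=I$ such that for all $s\ge1$:

- the tolerances of $x_{s-1}$ and $f_s$ vanish outside $I_{s-1}$;
- started from $c$, the path $x_0\cdots x_{s-1}f_s$ keeps the counters outside $I_{s-1}$ non-negative;
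- $\Delta(f_s)$ is positive on $I_s\setminus I_{s-1}$ and zero outside $I_s$.

**Templates.** A template has a finite modulus $m\geq 1$ and finitely many blocks $1,\dots,k$. Block $i$ consists of

- a subspace $U_i$ and a set $B_i$ of counters on which $U_i$ vanishes;
- finitely many petals, among them a *skeleton* $w_i$ without stars, an *ascending* petal, and a *descending* petal;
- a path $b_i$ with a tolerance, the *bridge*, where $b_k=\varepsilon$.

The bridges and the paths in the petals are the *pieces*. All tolerances in block $i$ lie in $U_i$. For $0\le i\le k$, there are also a non-negative vector $c_i$ and a set $J_i$ of counters, which we think of as large after block $i$. We require $c_0=c_k=0$, $J_0=J_k=\emptyset$, and $B_i\cap(J_{i-1}\cup J_i)=\emptyset$. Let $c_i'=c_i-\Delta(b_i)$.

Let $\iota_i$ embed $\mathbb Q^d$ as the $i$-th summand of $\mathbb Q^{dk}$. For $0<i<k$ and a counter $\kappa$ with unit vector $e_\kappa$, let $\gamma_{i,\kappa}=\iota_{i+1}(e_\kappa)-\iota_i(e_\kappa)$. The *generators* are the vectors $\gamma_{i,\kappa}$ with $\kappa\in J_i$, which have tolerance $0$, and the vectors $\iota_i(\Delta(f))$ for the starred pieces $f$ of block $i$, whose tolerance is the $\iota_i$-image of that of $f$.

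**Definition 4.1.** These data form a *template* if the following holds.

**(T1)** There are states $q_1,\dots,q_k$, with $q_1$ initial and $q_k$ final, such that $b_i$ leads from $q_i$ to $q_{i+1}$ for $i<k$. Every unfolding in block $i$ is a cycle at $q_i$ with effect in $U_i$. Started from $c_{i-1}$, it keeps the counters of $B_i$ non-negative.

**(T2)** We have $c_{i-1}+\Delta(w_ib_i)-c_i\in m(U_i\cap\mathbb Z^d)$. The tolerance of $b_i$ vanishes outside $J_i$. Started from $c_i'$, the bridge keeps the counters outside $J_i$ non-negative.

**(T3)** The ascending petal pumps from $(c_{i-1},J_{i-1})$ to the complement of $B_i$. The descending petal, read backwards with negated effects, does so from $(c_i',J_i)$.

**(T4)** There is a chain of subspaces $0=W_0\subset W_1\subset\dots\subset W$, where $W$ contains all $\iota_i(U_i)$ and all generators. For each step $W_t\subset W_{t+1}$, there is a set of generators in $W_{t+1}$, with tolerances in $W_t$, whose images generate as a monoid a subgroup of finite index in $(W_{t+1}\cap\mathbb Z^{dk})/(W_t\cap\mathbb Z^{dk})$. The modulus $m$ is the product of these indices.

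Condition (T4) says that the uncertainty in the effect of a cycle can be compensated by cycles from earlier steps.

A template is *finite* if its pieces and the $c_i$ are finite. For finite data, including the chain in (T4), the conditions are decidable. The next lemma is immediate from the definitions.

**Lemma 4.2.** *A template remains a template if a piece with tolerance $U$ is replaced by a $(U,m)$-variant. It also remains one if a $(U_i,1)$-variant of a base in block $i$ is added to that block as a petal without stars.*

An *instance* is a path $y_1b_1\cdots y_kb_k$, where $y_i$ is a product of finitely many unfoldings from block $i$. The first must unfold the ascending petal and the last the descending petal. An *$n$-instance* uses every petal at least $n$ times.

**Lemma 4.3.** *For every finite template and every finite $n$, some $n$-instance is a run.*

*Proof.* Let $M$ be the monoid generated by the generators. We claim that $m(W\cap\mathbb Z^{dk})\subseteq M$. Suppose $m'(W_t\cap\mathbb Z^{dk})\subseteq M$, and let $m''$ be the next index. Every $x\in W_{t+1}\cap\mathbb Z^{dk}$ satisfies $m''x=y+y'$ with $y\in M$ and $y'\in W_t\cap\mathbb Z^{dk}$. Hence $m'm''x\in M$, and the claim follows by induction.

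Unfold the ascending petal of block $i$ with exponents $n_1\gg\dots\gg n_r\gg0$, and let $\mathit{up}_i$ be the $m$-th power of the result. By (T1) and (T3), started from $c_{i-1}$, it keeps the counters outside $J_{i-1}$ non-negative. Its effect is positive outside $J_{i-1}\cup B_i$. Define $\mathit{dn}_i$ symmetrically. Let $p_i$ be the $m$-th power of the product of all bases of the block. These three paths have effects in $m(U_i\cap\mathbb Z^d)$.

Inserting a starred piece $f$ into $p_i$ corresponds to the generator $\iota_i(\Delta(f))$. Raising counter $\kappa$ after block $i$ corresponds to $\gamma_{i,\kappa}$. By (T2) and the claim, we can therefore insert starred pieces into $p_i$ to obtain paths $p_i'$ and $p_i''$, and find vectors $\sigma_i,\tau_i\in\mathbb N^{J_i}$, with
$$c_{i-1}+\sigma_{i-1}+\Delta(w_ip_i'b_i)=c_i+\sigma_i,\qquad \tau_{i-1}+\Delta(\mathit{up}_i\,p_i''\,\mathit{dn}_i)=\tau_i .$$
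In the second system, we reserve a large multiple of $m$ in every entry of $\tau_i$ before applying the claim. So we may assume that these entries exceed the absolute values of all entries of all $\Delta(\mathit{up}_{i'})$ and $\Delta(\mathit{dn}_{i'})$.

Let $y_i=\mathit{up}_i^N\,w_i\,p_i'\,(p_i'')^N\,\mathit{dn}_i^N$. The vector after $b_i$ is $c_i+\sigma_i+N\tau_i$, so the total effect is zero. We check non-negativity for large $N\geq n$.

The bridges are covered by (T2), and the counters of $B_i$ by (T1). Let $\kappa\notin B_i$. Its values after $\mathit{up}_i^N$ and before $\mathit{dn}_i^N$ grow linearly with $N$. In between, it stays within a constant of their linear interpolation. The same argument covers $\mathit{up}_i^N$ if $\kappa\in J_{i-1}$. Otherwise, $\mathit{up}_i$ keeps $\kappa$ non-negative and increases it. The case of $\mathit{dn}_i^N$ is symmetric. ∎

**Corollary 4.4.** *If all $n$-instances of a template lie in a regular language $R$, then $R$ contains a finite run.*

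*Proof.* Conditions (T1)–(T4) are first-order in the pieces and the $c_i$. By transfer, there is a finite template of the same shape whose pieces have the same images in the syntactic monoid of $R$. Apply Lemma 4.3. ∎

## 5. Templates in Long Runs

### 5.1. Zones

A *coloring* maps the positions of a path to a finite set, so that the color determines the state. It need not be internal.

The *span* $V(X)$ of a convex set $X$ of positions is the least subspace from which the vectors $c(b)-c(a)$, for $a,b\in X$, have distances with a common finite bound. It exists because the subspaces with this property are closed under intersection. For a path $w$, we write $V(w)$ for the span of all its positions. A counter is *bounded on $X$* if its values on $X$ have a common finite upper bound.

The *class* of $a\in X$ consists of its color and the coset $c(a)+V(X)$. There are finitely many classes. A *loop* of $X$ is an infix between two positions of $X$ of the same class. We call $X$ a *zone* if it has a distinguished class such that every position of $X$ lies, possibly with equality, between two positions of that class. The positions of this class are the *roots*.

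**Lemma 5.1.** *Every set $X$ of positions splits into finitely many consecutive parts whose convex hulls are zones, each with a root class that occurs in $X$. If $X$ and its coloring are internal, so are the parts.*

*Proof.* We take spans and classes in convex hulls, and use induction on the dimension of the span and then on the number of classes in $X$. Some class occurs in $X$ at or before every position of $X$. Let $X'$ consist of the positions of $X$ that lie at or before some such occurrence. The set $X\setminus X'$ has a smaller span or fewer classes. Either $X'$ has a smaller span, or its hull is a zone. ∎

**Proposition 5.2.** *Let a colored run $\rho$ be partitioned into zones $Z_1<\dots<Z_k$. There is a template in which $U_i=V(Z_i)$, the set $B_i$ consists of the counters bounded on $Z_i$, and the following holds.*

1. *Every base in block $i$ is an infix between roots of $Z_i$. Every starred piece is a loop of $Z_i$, attached to the base at one of its own end positions.*
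2. *We have $\rho=w_1b_1\cdots w_k$, and $c_i$ is the vector after $b_i$. If $Z_i$ has a last position and $i<k$, then $b_i$ is one transition and $J_i$ is the set of infinite entries of $c_i$.*
3. *Each loop used in (T4) has a petal of its own. Given an internal set $C$ of positions that is a union of colors, we can ensure that each such loop has both ends in $C$ or no position in $C$.*

In this template, the tolerance of a piece is its span. We need two lemmas, one for (T3) and one for (T4).

**Lemma 5.3.** *Let a colored path $\pi$ be started from a vector $c$ that is finite outside $J$, and let $X$ be an initial segment of its positions. Suppose that on $X$, a counter outside $J$ is negative only after having been infinite. Then finitely many loops of $X$ can be attached to $\pi$ so that every prefix containing them becomes a petal that pumps from $(c,J)$ to the union of $J$ and the counters unbounded on $X$.*

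*Proof.* Start with $I=J$. Suppose some counter outside $I$ is unbounded on $X$. For finite $n$, let $a_n\in X$ be the first position where a counter outside $I$ exceeds $n$. Up to $a_n$, the counters outside $I$ are finite and non-negative. For large $n$, the position $a_n$ lies after the loops chosen so far.

Pass to a subsequence on which the class is constant and each counter outside $I$ is constant or strictly increasing. At least one is increasing. Attach the loop between two members of the subsequence at its first position, and add the increasing counters to $I$. This ends after at most $d$ rounds. ∎

**Lemma 5.4.** *Let $Z$ be a zone, $U$ a subspace, and $C$ an internal union of colors. There are a finite set $F$ of standard vectors and finitely many $U$-bounded loops $f_1,\dots,f_n$ of $Z$ such that every $U$-bounded infix within $Z$ has its effect in*
$$F+\mathbb N\Delta(f_1)+\dots+\mathbb N\Delta(f_n)+U .$$
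*Each $f_s$ has both ends in $C$ or no position in $C$.*

*Proof.* We sample a $U$-bounded infix at finitely many positions, including its ends. From the current position, jump to the last position in the same coset of $U$, take one transition, and repeat. This ends because only finitely many cosets occur. Modulo $U$, consecutive samples differ by zero or by the effect of a transition.

To respect $C$, we first run this procedure on the positions of $C$ in the infix, moving to the next position of $C$ instead of taking a transition. We then run it on the finitely many stretches crossed by these moves, and on the stretches before the first and after the last position of $C$. Now consecutive samples are both in $C$ or have no position of $C$ between them.

The samples form a walk in a fixed finite weighted graph on the classes of $Z$. Let $\mathcal W$ be the set of all subwalks of such walks. Number the classes, with those in $C$ last. We show by induction on $j$ that the walks of $\mathcal W$ within the first $j$ classes have weights in $F_j+\mathbb NS_j$. Here $F_j$ is finite, and $S_j$ is a finite set of weights of closed walks from $\mathcal W$.

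Consider a first-return walk, one that starts and ends in class $j$ and visits only smaller classes in between. Its weight is $x+\sum_{s\in S_{j-1}}n_ss$, with $x$ from a finite set. Fix such a representation for each first-return walk. By Dickson's lemma, for each $x$ there are finitely many minimal vectors $(n_s)$. We obtain $S_j$ by adding to $S_{j-1}$ the weight of one walk for each of them. All first-return walks then have weights in $\mathbb NS_j$. An arbitrary walk consists of first-return walks, at most two walks in smaller classes, and at most two further edges. This completes the induction.

Each chosen closed walk is realized by a $U$-bounded loop. If the walk starts outside $C$, it has no sample in $C$, and so the loop has no position in $C$. ∎

*Proof of Proposition 5.2.* **Bridges.** For $0<i<k$, a *crossing* is an interval from a position of $Z_i$ to one of $Z_{i+1}$. Let $J_i$ contain the counters that take an infinite value in every crossing.

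If $Z_i$ has a last position, let $b_i$ be the next transition. Otherwise, by overspill, all sufficiently small crossings have their span in $U_i$, and the counters outside $J_i$ are finite on them. Let $b_i$ be such a crossing from a root to a root. We choose the bridges not to overlap, and take the infixes between them as skeletons. This gives (T2). By overspill, a counter bounded on $Z_i$ lies in neither $J_{i-1}$ nor $J_i$. Condition (T1) holds for all petals as in (1).

**Pumping petals.** A counter outside $B_i\cup J_{i-1}$ is bounded on the preceding bridge. It is hence unbounded on the part of $Z_i$ after that bridge. Apply Lemma 5.3 to this part and end the base at a root. This gives the ascending petal. The descending petal is symmetric.

**The chain.** Suppose $W_t$ has been constructed. Apply Lemma 5.4 to each $Z_i$ and $U_i'=\iota_i^{-1}(W_t)$. The resulting vectors $\iota_i(\Delta(f))$ and the $\gamma_{i,\kappa}$ with $\kappa\in J_i$ have standard images in $\mathbb Q^{dk}/W_t$. They generate a rational polyhedral cone.

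If the cone contains a line, let $W_{t+1}/W_t$ be its largest subspace. This subspace is generated as a cone by the generators that lie in it. They therefore generate, as a monoid, a subgroup of finite index in its lattice. We give each loop among them a petal and continue.

Eventually the cone contains no line. We show that $W_t$ then contains all $\iota_i(U_i)$ and all $\gamma_{i,\kappa}$ with $\kappa\in J_i$, which establishes (T4). There is an integer linear form $\lambda$ that vanishes on $W_t$ and is positive on those generators of the cone that lie outside $W_t$. Let $\lambda_i=\lambda\circ\iota_i$. By Lemma 5.4, there are standard $\delta,D>0$ such that
$$\lambda_i(\Delta(x))\;\ge\;\delta\cdot\mathrm{dist}(\Delta(x),U_i')-D\tag{5.1}$$
for all $U_i'$-bounded infixes $x$ within $Z_i$.

With other constants, (5.1) holds for all infixes within $Z_i$. To see this, fix a finite $H$ with $\delta H-D\ge1$. Cut an infix greedily into parts that end as soon as their effect has distance at least $H$ from $U_i'$, followed by a remainder. All of these are $U_i'$-bounded. With $n$ complete parts, the value of $\lambda_i$ is at least $n-D$, while the distance is at most a constant times $n+1$.

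By overspill, or by adding one transition, we can adjust the constants once more so that (5.1) holds within an interval that contains $Z_i$ and reaches into its neighbors. For $0<i<k$, choose a crossing $X_i$ inside $b_i$ that lies in these intervals for both $i$ and $i+1$. Let $p_0=0$ and $p_k=|\rho|$. For all choices of $p_i\in X_i$,
$$\sum_{i=1}^k\iota_i\big(c(p_i)-c(p_{i-1})\big)+\sum_{i=1}^{k-1}\sum_\kappa c(p_i)(\kappa)\,\gamma_{i,\kappa}=0 .$$
Apply $\lambda$. The terms with $\kappa\notin J_i$ are finite, those with $\kappa\in J_i$ are non-negative, and those of the first sum are at least $-D$. Hence every term is finite.

For $\kappa\in J_i$, we can choose $p_i$ with $c(p_i)(\kappa)$ infinite. So $\lambda(\gamma_{i,\kappa})=0$, which means $\gamma_{i,\kappa}\in W_t$. We can also choose $[p_{i-1},p_i]\supseteq Z_i$. Then $\lambda_i$ is finite on this interval and at least $-D$ on its prefixes and suffixes. It is thus bounded from above on all its infixes. By (5.1), $V(Z_i)\subseteq U_i'$, as required. ∎

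### 5.2. Proving the Proof Principle

A *specification* of a finite template assigns to every piece $w$, with tolerance $U$, a satisfiable S-sentence $\varphi_w$ that entails being a $(U,m)$-variant of $w$. It *guarantees* $\varphi$ if for every $n$ there is $n'$ such that every instance lies in $L_n(\varphi)$ after each occurrence of each piece $w$ is replaced by a word from $L_{n'}(\varphi_w)$.

Both notions are decidable by Lemma 2.2. For the second, we encode instances with separators that name the pieces, and use that the admissible sequences of names form a regular language.

**Lemma 5.5.** *Suppose all instances of a template $\mathcal T$ satisfy $\varphi$. Then some finite template of the same shape has a specification that guarantees $\varphi$ and is satisfied by the pieces of $\mathcal T$.*

*Proof.* By transfer, choose a finite template whose pieces have the same variants as those of $\mathcal T$. Let $e$ be the rank of $\varphi$. Let $\varphi_w$ state the variant condition and all S-sentences of rank at most $e$ satisfied by the original piece.

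Suppose the guarantee fails for $n$. Then there is a counterexample for every $n'$. We can bound its number of pieces independently of $n'$, by cutting out repetitions of states in automata for $L_n(\varphi)$ and for the sequences of names. By transfer, there is a counterexample with infinite $n'$ and finitely many pieces. By Lemma 2.3, it is $\preceq_e$-above an instance of $\mathcal T$. So it satisfies $\varphi$, a contradiction. ∎

*Proof of Theorem 3.2.* A negative answer is semi-decidable by testing every $n$. For a positive answer, we search for a finite template with a specification that guarantees $\varphi$. Such a certificate is sound: replace each piece $w$ by a finite word of $L_{n'}(\varphi_w)$, for large $n'$, and apply Lemmas 4.2 and 4.3.

Conversely, if the answer is positive, then by transfer some run $\rho$ satisfies $\varphi$. Color each position by its state and the $e$-theory of its prefix, where $e$ is the rank of $\varphi$. Apply Lemma 5.1 and Proposition 5.2. An instance is a finite product of infixes with matching colors. It starts in the color of position $0$ and ends in that of $|\rho|$. By Lemma 2.3, it has the same $e$-theory as $\rho$. Lemma 5.5 gives the certificate. ∎

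## 6. Certificates for Local Inseparability

Fix $\theta\in\{1,\infty\}$ and VASS languages $K$ and $L$ whose words already carry end markers. We may assume that they are disjoint. They are inseparable iff for every $n$ there are $u\in K$ and $v\in L$ with $u\approx_n v$. Since $\approx_n$ has finitely many classes, all regular, separability is semi-decidable. We show that inseparability is semi-decidable as well.

### 6.1. Cores and Sockets

**Cores.** We pad words on both sides with a blank symbol. The *context* of a position in a word is the pair $g=(g^-,g^+)$ of the left-infinite and right-infinite sequences of letters at finite distance from it.

Given a finite set $\Gamma$ of contexts, we let the states of a VASS carry an optional *type* from $\Gamma$, which does not affect the transitions. The initial and final states always carry a type. The positions with a type are the *cores*, and the infixes between consecutive cores are the *segments*.

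Fix a regular language $Y$ and a finite $r\geq 1$. The *trimmed label* of a segment is its label without the first and last $r$ letters. The segment is *safe* if its label is long and all non-empty finite factors of its trimmed label lie in $Y$. A path is *$\Gamma$-safe* if every segment is safe, and the label of every segment from type $g$ to type $\bar g$ begins with $g^+$ and ends with $\bar g^-$. If the sequences in $\Gamma$ are ultimately periodic, an S-sentence expresses this.

**Sockets.** A *socket* is a triple $(\alpha,z,\beta)$ of a left-infinite sequence of letters, a profinite word of transitions, and a right-infinite sequence of letters. An *occurrence* is an infix $x_1xx_2$ without cores such that $x$ has profinite word $z$, and the labels of $x_1$ and $x_2$ are long and end with $\alpha$ and begin with $\beta$, respectively. The socket *offers* the labels of the $(V(x),1)$-variants of $x$. They form a regular language that depends only on $z$.

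Occurrences have regular approximations. In an *$n$-occurrence*, $x$ agrees with $z$ on the first $n$ regular languages of a fixed enumeration, and the two labels agree with $\alpha$ and $\beta$ on $n$ letters. For infinite $n$, an $n$-occurrence is an occurrence. A run *has* a socket if it contains arbitrarily many disjoint occurrences.

**Lemma 6.1.** *If $K$ and $L$ are inseparable, there are $\Gamma$, $r$, regular languages $Y_1,\dots,Y_p$ with union $Y$, and $\Gamma$-safe runs of the two VASS with the following properties.*

1. *Every type occurs in both runs. If $\theta=\infty$, it occurs the same finite number of times.*
2. *For each $s$, there are $\alpha,\beta$ such that each run has a socket of the form $(\alpha,\cdot,\beta)$ that offers all words of $Y_s$.*

*Proof.* By transfer, there are runs with labels $u\approx_n v$ for an infinite $n$. The labels are long because $K\cap L=\emptyset$. Call a finite word *rare* if it occurs in both $u$ and $v$, but only finitely often in at least one of them.

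Consider the compact space of triples $(\alpha,y,\beta)$, where $y$ is a profinite word over $\Sigma$ and $\alpha,\beta$ are sequences. Every occurrence of a non-empty finite factor in $u$ or $v$ defines a point, consisting of the factor and the letters around it. Call a point *thick* if each of its neighborhoods contains arbitrarily many disjoint occurrences in $u$, and also in $v$.

Let $\xi=(\alpha,y,\beta)$ be thick. Lift the occurrences in $u$ to shortest infixes of the run. There is a profinite word $z$ with label $y$ such that every neighborhood of $(\alpha,z,\beta)$ contains arbitrarily many disjoint lifts. Otherwise, finitely many neighborhoods without this property would cover the compact fiber over $\xi$, and hence the preimage of a neighborhood of $\xi$. The same holds for $v$. Let $Y_\xi$ be the set of words offered by both of these sockets. As a path is a variant of itself, the triples with middle component in $Y_\xi$ form a neighborhood of $\xi$.

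Every point that is not thick has a clopen neighborhood $O$ with boundedly many disjoint occurrences in one of the two words. By compactness, finitely many sets $O$ and finitely many languages $Y_\xi$, say $Y_1,\dots,Y_p$, cover the space. For each $O$, fix a maximal disjoint family $F_O$ of occurrences in that word. It is finite, and every occurrence from $O$ in that word overlaps one of its members.

Membership in $O$ depends only on the factor and a bounded number of surrounding letters. This has two consequences.

- Every member of $F_O$ extends to a rare word.
- Every occurrence from $O$ in the other word defines the same point as an occurrence overlapping $F_O$. Indeed, each of its finite extensions occurs in the first word, and there are finitely many candidates.

Take the contexts of the first and last positions of $u$, and the context of one position in each member of each $F_O$. Let $\Gamma$ keep one of them from each orbit under shifting, always including the first two. Each of these contexts contains a rare word. A rare word has finitely many contexts in one of $u,v$, and by the pigeonhole principle no others in the other word. So for large $r$, the word $x_g$ formed by the $r$ letters on either side of the center of $g\in\Gamma$ is rare and determines the whole context.

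For each position of $u$ or $v$ with context $g\in\Gamma$, we give type $g$ to one corresponding position of the run, using the first and last positions at the ends. This can be done internally, and (1) holds. Two cores at finite distance would have the same periodic context, so that $x_g$ would not be rare. Thus all segments have long labels. An occurrence of a finite factor outside $Y$ lies in some $O$. For large $r$, it therefore overlaps the $r$-neighborhood of a core. Hence the runs are $\Gamma$-safe.

Finally, no finite extension of a thick point contains a rare word. So in a sufficiently small neighborhood of a socket chosen above, the lifts extend to $n$-occurrences without cores. For every finite $n$, this gives $n$ disjoint $n$-occurrences. Overspill yields (2). ∎

The sequences in $\Gamma$ are arbitrary, so they cannot yet be part of a certificate. Write $g^+[j,j']$ for the letters $j+1,\dots,j'$ of $g^+$. For $j<j'$, let $\Gamma[j,j']$ have the same types, but replace each $g^+$ by
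$$g^+[0,j]\,\big(g^+[j,j']\big)^\omega ,$$
and each $g^-$ symmetrically. Fix a non-principal ultrafilter on $\mathbb N$. A property holds for *almost all pairs* if, for almost all $j$, it holds for almost all $j'$.

**Lemma 6.2.** *Let $\rho$ be a $\Gamma$-safe run, and fix finitely many sockets that it has. For almost all pairs $(j,j')$, there is a $\Gamma[j,j']$-safe run that has these sockets and in which the same types occur. If $\rho$ has finitely many cores, the number of cores of each type is preserved.*

We postpone the proof to Section 7.

### 6.2. The Certificates

A *certificate* consists of the following.

**(C1)** A set $\Gamma$ of types with ultimately periodic sequences, a number $r$, regular languages $Y_1,\dots,Y_p$ with union $Y$, and positive numbers $n_g$. Let the S-sentence $\varphi$ say that a path is $\Gamma$-safe and that every type $g$ occurs, exactly $n_g$ times if $\theta=\infty$.

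**(C2)** For each of the two VASS, a finite template with a specification that guarantees $\varphi$.

**(C3)** For each $s$ and each template, a separate petal $w$ without stars in some block $i$, a subspace $U\subseteq U_i$, and a finite path $\bar x$. Every word of $Y_s$ must be the label of a $(U,1)$-variant of $\bar x$.

The two templates are linked by one more condition.

**(C4)** For each $s$ there are two paths, one for each template, that satisfy the respective $\varphi_w$. Each has an infix $x_1xx_2$ without cores, where $x$ has the same $(U,1)$-variants as $\bar x$. The two paths $x_1$ have the same long label, and so do the two paths $x_2$.

Condition (C4) is the satisfiability of an S-sentence on an interleaving of the two paths in which the letters to be compared are adjacent. Hence it is decidable whether given data form a certificate. The following proposition therefore completes the proof of Theorem 3.1.

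**Proposition 6.3.** *$K$ and $L$ are inseparable iff there is a certificate.*

*Proof.* Suppose they are inseparable. Apply Lemma 6.1, and then Lemma 6.2 with the same pair $(j,j')$ for both runs. The new runs satisfy a sentence $\varphi$ as in (C1). As in the proof of Theorem 3.2, each yields a template whose instances satisfy $\varphi$. There are finitely many zones, so each socket has an occurrence $x_1xx_2$ within a zone. Add an infix between two roots that contains it as a petal. Lemma 5.5 gives (C2).

For (C3), take $U=V(x)$ and a finite $\bar x$ with the same variants as $x$. The labels of the two paths $x_1$ both end with $\alpha$, so by overspill they have a common long suffix. The same holds for prefixes of the $x_2$. Shortening these paths gives (C4).

Conversely, take a certificate and a finite $n$. Choose $n_1$ so that in the words of $L_{n_1}(\varphi)$, the cores occur as in (C1) and every segment has these three properties:

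- its label has more than $2(n+r)$ letters;
- its label agrees with $\Gamma$ on the first and last $n+r$ letters;
- the non-empty factors of length at most $n$ of its trimmed label lie in $Y$.

Replace each piece $w$ by a finite word of $L_{n'}(\varphi_w)$, with $n'$ large enough to guarantee level $n_1$. For the petals in (C3), use (C4) and transfer to choose words in which the labels of $x_1$ and $x_2$ are common to both templates and longer than $n+r$. For every non-empty $y\in Y_s$ of length at most $n$, add a copy of this petal in which $x$ is replaced by a variant with label $y$. By Lemmas 4.2 and 4.3, both templates have $n$-instances that are runs. We show that their labels satisfy $u\approx_n v$.

The non-empty words of $Y$ of length at most $n$, and all factors of the inserted words $\mathrm{lab}(x_1)\,y\,\mathrm{lab}(x_2)$, occur at least $n$ times in both $u$ and $v$. Let $t$ be any other non-empty word of length at most $n$. Its occurrences do not overlap an inserted $y$, so they persist when we undo the replacements. The result of undoing them lies in $L_{n_1}(\varphi)$. As $t\notin Y$, each occurrence overlaps the $r$-neighborhood of a core.

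The $(n+r)$-neighborhoods of the cores are disjoint, unaffected by the replacements, and determined by the types. So each core contributes a number of occurrences of $t$ that depends only on its type. By (C1), the totals in $u$ and $v$ agree up to $\theta$. ∎

## 7. Making Contexts Periodic

We prove Lemma 6.2. The difficulty is that $\rho$ may have infinitely many cores, each with a different path along the same sequence $g^+$. There need not be a pair $(j,j')$ that bounds a harmless loop in all these paths. We therefore build a template in which only finitely many segments have to be pumped exactly. All others are changed by passing to variants.

In this section, *distance* counts letters of the label. For a core $p$, let $p+n$ be the first position at distance $n$ to its right, and $p-n$ the last position at distance $n$ to its left. We describe the constructions for $g^+$ and for ascending petals. Those for $g^-$ and for descending petals are the mirror images.

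We impose finitely many conditions on $(j,j')$. Each holds for almost all pairs, by the following observation.

> $(*)$ For almost all pairs, a map from $\mathbb N$ to a finite set takes the same value at $j$ and $j'$. A map from $\mathbb N$ to the nonstandard natural numbers is infinite at $j$, or its value at $j$ is at most its value at $j'$.

Let $P_\ell$ be the regular language of paths with the following properties.

- Every segment has a label of length at least $\ell$ that agrees with $\Gamma[j,j']$ on its first and last $\ell$ letters.
- The non-empty factors of length at most $\ell$ of the trimmed labels lie in $Y$.
- The cores occur as the lemma requires.
- Each of the given sockets has $\ell$ disjoint $\ell$-occurrences.

For every finite $\ell\geq 1$, we construct a template whose $\ell$-instances lie in $P_\ell$. Corollary 4.4 and transfer then give a run in $P_\ell$ for an infinite $\ell$, which proves the lemma. Only Section 7.4 depends on $j$, $j'$, and $\ell$.

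### 7.1. Zones

Color a core by its state, which includes its type. Color any other position by its state and the $e$-theory of the infix from the preceding core, where $e$ is the rank of an S-sentence that defines safe segments.

If there are finitely many cores, make each of them a zone. Otherwise, apply Lemma 5.1 to the set of cores, whose coloring is internal. Either way we obtain finitely many *core zones*. They are intervals whose roots are cores. Consecutive core zones are joined by a single *connecting* segment.

Consider a connecting segment that starts at $p$. The span of the convex hull of $\{p+n : n\ge j_0,\ n\text{ finite}\}$ stabilizes as $j_0$ grows. By $(*)$, we can choose $j_0>0$ beyond this point so that, for almost all $n$:

- $p+n$ has the same class and the same infinite counters as $p+j_0$;
- the finite counters are at least as large at $p+n$ as at $p+j_0$.

The hull is then a zone with first position $p+j_0$, which we call a *tail zone*. Form a tail zone at the other end of the segment in the same way.

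The rest of the interior of the segment consists of finitely many silent intervals near the two cores and one convex set in the middle. Split each of them into zones by Lemma 5.1.

### 7.2. Moving Loops Away from the Cores

Let $Y^\circ$ be the regular language of words all of whose non-empty factors lie in $Y$. By overspill, there is an infinite $\nu$ such that every segment has more than $4\nu$ letters, and the letters $r+1,\dots,2\nu$ counted from either end form a word of $Y^\circ$.

Consider a non-core position of a core zone $Z$ at distance $n\le\nu$ from a core. Its *signature* consists of its side of that core, its state, its coset modulo $V(Z)$, and the image in the syntactic monoid of $Y^\circ$ of the letters $r+1,\dots,n$ counted from the core. Signatures are internal and finite in number. Hence there is a finite $j_1\ge r$ such that, in each core zone, every signature that occurs at a distance greater than $j_1$ also occurs at an infinite distance. Add the signature to the color, and also the distance if it is at most $j_1$. The zones remain zones.

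Apply Proposition 5.2 with $C$ the set of cores. In a core zone, a loop used in (T4) joins two cores or contains no core. Suppose it contains no core, is not silent, and is attached at a finite distance from a core. Its ends have the same color, so they lie on the same side of the same core, at distances greater than $j_1$.

We reattach this loop at a position with the same signature and infinite distance, taking the whole zone as the base. State and coset agree, so we still have a template. The images in the monoid of $Y^\circ$ agree, so iterating the loop keeps the stretch from letter $r+1$ to the former letter $2\nu$ in $Y^\circ$. Hence the segment stays safe.

Now every loop for (T4) in a core zone joins two cores, or is attached at infinite distance from all cores, or is silent. A silent loop attached at a finite distance greater than $j_1$ is moved in the same way. All unfoldings of these petals are then $\Gamma$-safe.

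Finally, each socket has an occurrence within some zone. Add an infix between two roots that contains it as a petal without stars.

### 7.3. Pumping with Finitely Many Segments

Let $Z=[a,a']$ be a core zone and $J$ the set of counters that are infinite at $a$. We construct a cycle, the *ascent*, that starts from $c(a)$ and makes every counter unbounded on $Z$ infinite. Apart from a final part, it uses only finitely many different segments.

For every counter unbounded on $Z$, fix a *target* segment of $Z$ in which it takes an infinite value. We maintain a current core $p$ and a set $I$ of counters, initially $a$ and $J$. The invariant is that the path built so far ends in the state and coset of $p$, and that the counters outside $I$ have the finite values $c(p)$. The *data* of a core are its state, its coset, and its values outside $I$.

In one step, take the last core between $p$ and the start of the next target that has the same data as $p$. Append the segment that starts there, and let $p$ be its end. Add to $I$ the counters that take an infinite value in this segment.

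As long as $I$ and the next target are unchanged, the data of the current cores do not repeat. By Dickson's lemma, if this goes on long enough, two of them have the same state and coset, and values $x\le x'$ with $x\ne x'$. When this happens, append $\nu$ further copies of the path between them. Add the increased counters, which are now infinite, to $I$. This preserves the invariant.

Since $I$ grows at most $d$ times, all targets are passed after finitely many steps. Then $I$ contains all counters unbounded on $Z$. We append the *final part* $\rho[p,a']$, with tolerance $V(Z)$.

### 7.4. Repeating the Period

Take $j$ greater than $j_1+1$ and all the numbers $j_0$. We modify the template in three places.

**Variants in core zones.** Consider the final parts of the ascents, and the pieces of the non-pumping petals in core zones, except for the starred pieces without cores. These are finitely many infixes of $\rho$. None of them ends strictly inside a stretch $\rho[p+j_1+1,\,p+j']$, where $p$ is a core.

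Fix a finite automaton for the variants of each. Let $\mu$ be a morphism from $\Sigma^*$ to a finite monoid that recognizes $Y^\circ$ and determines which states of these automata are connected by a core-free path with a given label. By $(*)$, we may require
$$\mu\big(g^+[j_1+1,j]\big)=\mu\big(g^+[j_1+1,j']\big)$$
for every type $g$ that starts a segment. In each of these infixes, we can then replace every stretch $\rho[p+j_1+1,\,p+j']$ by a core-free path with label $g^+[j_1+1,j]\,(g^+[j,j'])^\ell$ between the same automaton states.

The results are variants, so Lemma 4.2 applies. The segments stay safe because $\mu$ recognizes $Y^\circ$, and their labels now begin as $P_\ell$ requires. The middle of a socket occurrence is at infinite distance from all cores, so it remains an $\ell$-occurrence.

**Ascents.** In each of the finitely many segments $\rho[p,p']$ used before the final part of an ascent, take the infixes $\rho[p+j,\,p+j']$ and $\rho[p'-j',\,p'-j]$ $\ell$ times instead of once. By $(*)$, we may require that both are cycles with effect in $V(Z)$, and that the following holds for every counter $\kappa$.

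- If $\kappa$ is finite throughout the segment, both cycles have effect zero on it.
- The counter $\kappa$ is infinite at $p+j$, or the first cycle has non-negative effect on it.
- The counter $\kappa$ is infinite somewhere in $[p,\,p'-j']$, or the second cycle has effect zero on it.

For the last item, note that a counter that is finite on $[p,\,p'-n]$ for some finite $n$ is bounded there. The modified segments are safe by the condition on $\mu$.

Let $\kappa\notin J$ be unbounded on $Z$, and consider the step of Section 7.3 in which it enters $I$. It is finite throughout all segments used earlier, so the new repetitions have no effect on it up to that step. If the step appends $\nu$ copies, they have no effect on it there either. If the step appends one segment, then by the last two items $\kappa$ is at least as large as in $\rho$ until it has been infinite. In both cases, $\kappa$ becomes infinite without being negative before. The counters bounded on $Z$ take only values that they take in $Z$.

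So Lemma 5.3 applies to the modified ascent. We color each position by its state and by the image of its prefix in the syntactic monoid of $P_\ell$. The resulting petal becomes the ascending petal of the core zone.

**Tail zones.** For a tail zone that starts at $p+j_0$, let
$$y=\rho[p+j_0,\,p+j]\;\big(\rho[p+j,\,p+j']\big)^\ell .$$
By the choice of $j_0$ and by $(*)$, we may require that both factors join roots and have non-negative effect on the counters that are finite at $p+j_0$. Thus Lemma 5.3 applies to $y$ followed by the tail zone from $p+j_0$ on. We again color by the syntactic monoid of $P_\ell$, and end the base at a root. This gives the new ascending petal.

**Conclusion of the proof.** The new pumping petals satisfy (T1) and (T3), so we have a template. Their unfoldings have the same images in the syntactic monoid of $P_\ell$ as their bases. It therefore suffices to consider $\ell$-instances in which they appear as bases.

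In a core zone, all segments of such an instance are safe and have the required first and last $\ell$ letters.

A connecting segment is replaced by a product of its own infixes with matching colors, so it stays safe by Lemma 2.3. The zones before its first tail zone have silent petals. Its label therefore begins with $g^+[0,j_0]\,\mathrm{lab}(y)$, as required. The other end is symmetric.

The skeletons contain every type that occurs in $\rho$. If there are finitely many cores, the core zones are single positions and no core is added. Each socket petal is used at least $\ell$ times. Hence the instance lies in $P_\ell$. This proves Lemma 6.2, and with it Theorem 3.1. ∎

## 8. Conclusion and Future Work

We have shown that separability by LT, LTT, and $\mathrm{FO}^2$ is decidable for VASS reachability languages. This includes coverability languages and the languages of integer and one-counter VASS.

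In contrast to regular separability, the result does not extend to all WSTS. Given a reset net, consider the words $a^{2n}$ such that some reachable marking has at least $n$ tokens. They form the coverability language of a reset net with silent transitions. This language is finite if the net is bounded, and equals $(aa)^*$ otherwise. In each of the three classes, it is thus separable from $a(aa)^*$ iff the net is bounded, which is undecidable [DFS98].

We have not treated full first-order logic, the fourth class named in [CKL+23]. We also give no upper bound on the complexity, as our algorithms enumerate certificates. The problems are Ackermann-hard, because a language is separable from $\Sigma^*$ iff it is empty [CO21, Ler21]. A matching upper bound would follow from suitable bounds on the size of certificates. It would also be interesting to combine the two arguments of this paper, in order to treat $\mathrm{FO}^2$ with both order and successor.
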